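\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\relrk}{\mathrm{relrk}}

\title{A Short Proof of the Depth-Hierarchy Theorem\\ for Small-Depth Multilinear Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chillara, Engels, Limaye and Srinivasan (FOCS 2018) proved that for $\Delta=o(\log n/\log\log n)$, some linear-size multilinear formulas of product-depth $\Delta+1$ require multilinear circuits of size $\exp(n^{\Omega(1/\Delta)})$ at product-depth $\Delta$.

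We give a short, self-contained proof of their theorem, over every field and for their own hard polynomial. It is one induction with two cases, and it uses only basic facts about matrix rank and one Chernoff bound. It also improves the lower bound to $\exp(n^{(1-o(1))/\Delta})$.
\end{abstract}

\section{Introduction}

An algebraic circuit builds a polynomial from variables and field constants by taking linear combinations and products. Its \emph{size} is the number of gates, and its \emph{product-depth} is the largest number of product gates on a path. It is \emph{multilinear} if the polynomial at every gate has degree at most one in each variable.

A layer of product gates can always be removed with the distributive law, but this may increase the size exponentially. A \emph{depth-hierarchy theorem} says that such an increase is sometimes necessary. For multilinear circuits, a near-optimal theorem of this kind is due to Chillara, Engels, Limaye and Srinivasan~\cite{CELS}. The purpose of this paper is to give a simpler proof of it. We obtain it in the following form (see Corollary~\ref{cor:pdepth}).

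\begin{theorem}\label{thm:intro}
Let $1\le\Delta=\Delta(n)=o(\log n/\log\log n)$. Over any field, some explicit $n$-variate polynomial has a multilinear formula of size $O(n)$ and product-depth $\Delta+1$, while all of its multilinear circuits of product-depth $\Delta$ have size at least $\exp(n^{(1-o(1))/\Delta})$.
\end{theorem}

The bound stated in~\cite{CELS} is $\exp(n^{\Omega(1/\Delta)})$. We also recover the other two forms of the result given there: the lower bound for their particular polynomial $P^{(\Delta)}$ (Theorem~\ref{thm:main}), and the hierarchy for depth in place of product-depth (Corollary~\ref{cor:depth}).

\subsection{Related Work}

The model for results of this type is H\r{a}stad's hierarchy theorem for Boolean circuits~\cite{Has}. For multilinear circuits, Raz and Yehudayoff~\cite{RY} separated consecutive constant product-depths by a quasipolynomial gap. Kayal, Nair and Saha~\cite{KNS} made the gap exponential for product-depths $1$ and $2$. The theorem of~\cite{CELS} covers all small depths, using polynomials suggested by the Boolean work of Chen, Oliveira, Servedio and Tan~\cite{COST}. We know of no proof of it other than the original one. Superpolynomial hierarchies have since been proved for general constant-depth circuits~\cite{LST} and for symmetric circuits~\cite{DDPS}, but these do not give an exponential gap.

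Our proof stays within the framework of~\cite{CELS}, and several of its ingredients are borrowed. The rank measure goes back to Nisan~\cite{Nis} and to Nisan and Wigderson~\cite{NW}. Bounding it through the imbalance of the factors of a product, after a random restriction, is the method of Raz~\cite{Raz} and of Raz and Yehudayoff~\cite{RY}. Descending into a large factor until all factors are small is the idea behind the product lemmas of~\cite{RY,CLS}. From~\cite{CELS} we take the recursive hard polynomial, and the idea of a restriction that either recurses into a block or collapses it to $y+z$. What we contribute is a simpler restriction, a simpler induction hypothesis and a direct analysis of a product gate.

\subsection{Proof Outline}

\paragraph{The hard polynomials.}
We fix enough variables of $P^{(\Delta)}$ to leave a polynomial $Q^{(\Delta)}$. It is a product of $m$ factors $Q^{(\Delta-1)}+w$ on disjoint sets of variables, where $w$ is a single variable and $Q^{(0)}$ is a monomial. We call each copy of $Q^{(d)}$ inside it a block of level $d$. The restriction tosses a coin for each factor. On heads it sets $w=0$ and recurses into the block. On tails it sends $w$ to a variable $z$, and collapses the block to a variable $y$ placed at a \emph{random} position in the block. The result always has full rank.

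\paragraph{The lower bound.}
We walk down the circuit, keeping one invariant: with $d$ layers of products left, the current gate holds at least a quarter of a block's worth of the variables that survive at level $d$. In units of level-$(d-1)$ blocks this amount is $m/4$. A product gate divides it among its factors. Call a factor heavy if it receives more than $3/4$ of a unit, and light otherwise.
\begin{itemize}
\item Suppose the heavy factors receive most of it. About half of their share survives the next round of coins, so one of them keeps a quarter of a unit. We descend into that factor.
\item Suppose the light factors receive most of it. Each collapsed block throws its $y$ into a random factor, and a light factor expects to catch at most $3/4$ of one. To be balanced, it must catch a prescribed \emph{integer} number of them. If that integer is positive, it expects to fall short by at least $1/4$. If not, each catch adds to its imbalance. So the total imbalance is $\Omega(m)$, and the rank is exponentially far from full.
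\end{itemize}

\paragraph{Comparison with the original proof.}
The induction in~\cite{CELS} tracks both a number of segments and a density within each of them. Maintaining the relation between these two parameters takes several subcases, which disappear when one only counts variables. The longest part of that proof controls the parities of the factors by an adaptive sampling algorithm, with both $y$ and $z$ placed at random. Here the position of $z$ is fixed, and the imbalance is bounded below by a sum of independent variables. Finally, the separate analysis of $\Sigma\Pi\Sigma$ circuits shrinks to one line, and no conversion of circuits to formulas is needed.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the standard facts we use, with proofs. Section~\ref{sec:poly} defines the polynomials and the restriction. Section~\ref{sec:main} derives the results from an inductive statement, Theorem~\ref{thm:tech}, which is proved in Section~\ref{sec:proof}.

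\section{Preliminaries}\label{sec:prelim}

\subsection{Restrictions and relative rank}

Fix a field $\F$ and a finite set $V$ of variables. Associate two new variables $y_u,z_u$ with each $u\in V$. A \emph{restriction} $\rho$ substitutes for each $u\in V$ one of
\[
0,\qquad 1,\qquad y_u,\qquad z_u,\qquad y_u+z_u .
\]
For $U\subseteq V$, let $Y_U$ and $Z_U$ be the sets of $y$-variables and $z$-variables that occur in the images of the elements of $U$. If $f\in\F[U]$ is multilinear, then so is its image $f|_\rho\in\F[Y_U\cup Z_U]$.

Let $M_U(f)$ be the matrix with a row for each multilinear monomial $p$ in $Y_U$ and a column for each multilinear monomial $q$ in $Z_U$, whose $(p,q)$ entry is the coefficient of $pq$ in $f|_\rho$. The \emph{relative rank} of $f$ is
\[
\relrk_U(f)=\frac{\rank\, M_U(f)}{2^{(|Y_U|+|Z_U|)/2}} .
\]
It depends on $\rho$, which we omit from the notation.

\begin{proposition}\label{prop:rank}
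The following hold for every restriction and all multilinear polynomials.
\begin{enumerate}
\item If $f\in\F[U]$, then $\relrk_U(f)\le 2^{-\left||Y_U|-|Z_U|\right|/2}\le 1$.
\item If $f,g\in\F[U]$ and $\alpha,\beta\in\F$, then $\relrk_U(\alpha f+\beta g)\le\relrk_U(f)+\relrk_U(g)$.
\item If $U=U_1\sqcup\dots\sqcup U_t$ and $g_i\in\F[U_i]$, then $\relrk_U(g_1\cdots g_t)=\prod_i\relrk_{U_i}(g_i)$.
\item If $f\in\F[U]$ has degree at most $1$, and $k$ variables $u\in U$ are sent to $y_u+z_u$, then $\relrk_U(f)\le 2^{1-k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item 1 holds because the matrix has $2^{|Y_U|}$ rows and $2^{|Z_U|}$ columns. Item 2 is subadditivity of rank. In item 3, the matrix of the product is the Kronecker product of the matrices $M_{U_i}(g_i)$. In item 4, all nonzero entries lie in the row or the column of the monomial $1$. So the rank is at most $2$, while $|Y_U|,|Z_U|\ge k$.
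\end{proof}

\subsection{Multilinear models of computation}

Gates have unbounded fan-in, and sum gates compute arbitrary linear combinations. Size counts all gates, including inputs. The \emph{depth} is the largest number of non-input gates on a path. Setting variables to constants keeps a circuit multilinear, and does not increase its size or product-depth. A circuit of product-depth $0$ computes a polynomial of degree at most $1$.

\begin{lemma}\label{lem:decomp}
Let $f\in\F[U]$ have a multilinear circuit of size at most $s$ and product-depth at most $d$, where $d\ge1$. Then $f$ is a linear combination of at most $s$ products $g_1\cdots g_t$. Each product comes with a partition $U=U_1\sqcup\dots\sqcup U_t$ (empty parts allowed) such that every $g_i$ lies in $\F[U_i]$ and has a multilinear circuit of size at most $s$ and product-depth at most $d-1$.
\end{lemma}

\begin{proof}
Set the variables outside $U$ to $0$. Expanding sum gates from the output downwards writes $f$ as a linear combination of the polynomials at product gates and input gates. Discard those that are zero, and treat an input gate as a product with $t=1$. In a nonzero product, the degrees of the factors in any one variable add up. So the factors of a nonzero multilinear product depend on disjoint sets of variables. Take these sets as the $U_i$, and add the remaining elements of $U$ to $U_1$.
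\end{proof}

\subsection{A probabilistic estimate}

We use the following form of the Chernoff bound.

\begin{proposition}\label{prop:chernoff}
Let $W=\sum_j W_j$ be a finite sum of independent random variables with values in $[-1,1]$, and let $\sigma=\sum_j\E|W_j|$. Then $\Pr[W<\E W-\sigma/6]\le e^{-\sigma/144}$.
\end{proposition}

\begin{proof}
Put $\lambda=1/12$. Since $e^r\le1+r+r^2$ for $|r|\le1$, we have $\E e^{-\lambda W_j}\le\exp(-\lambda\E W_j+\lambda^2\E|W_j|)$. Multiply over $j$ and apply Markov's inequality. The probability is then at most $\exp(-\lambda\sigma/6+\lambda^2\sigma)=e^{-\sigma/144}$.
\end{proof}

\section{The Hard polynomials and their restrictions}\label{sec:poly}

\subsection{The Hard polynomials}

Let $m\ge2$ and $\Delta\geq 0$. Take the complete $m$-ary tree with its root at level $\Delta$ and its leaves at level $0$. Give each leaf four variables, called \emph{$x$-variables}, and give each non-root node $v$ one further variable $w_v$. Let $V$ be the set of all these variables. Let $X_v$ be the set of $x$-variables in the subtree of $v$, so that $|X_v|=4m^d$ when $v$ is at level $d$. Define
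\[
Q_v=\prod_{x\in X_v}x\quad\text{if $v$ is a leaf},\qquad\qquad
Q_v=\prod_{u\text{ child of }v}(Q_u+w_u)\quad\text{otherwise},
\]
and let $Q^{(\Delta)}$ be the polynomial at the root. By induction on the level,
\begin{equation}\label{eq:collapse}
Q_v\ \text{ becomes }\ \prod_{x\in X_v}x\ \text{ when $w_u=0$ for all proper descendants $u$ of $v$.}
\end{equation}

The polynomials of~\cite{CELS} are
\[
P^{(0)}=(x_1x_2+x_3x_4)(x_5x_6+x_7x_8),\qquad
P^{(\Delta)}=\prod_{i=1}^m\Bigl(P^{(\Delta-1)}_{i,1}+P^{(\Delta-1)}_{i,2}\Bigr),
\]
where the $P^{(\Delta-1)}_{i,j}$ are copies of $P^{(\Delta-1)}$ on disjoint sets of variables.

\begin{proposition}\label{prop:poly}
\begin{enumerate}
\item $Q^{(\Delta)}$ has a multilinear formula of product-depth $\Delta+1$, depth $2\Delta+1$ and size at most $10m^\Delta-2$.
\item Up to renaming, $Q^{(\Delta)}$ is obtained from $P^{(\Delta)}$ by setting some variables to $0$ or $1$.
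\end{enumerate}
\end{proposition}

\begin{proof}
The definition of $Q^{(\Delta)}$ is a formula in which each variable occurs once. The tree has $K\le2m^\Delta$ nodes, and the formula has $4m^\Delta+K-1$ inputs, $K$ product gates and $K-1$ sum gates. This proves item 1.

For item 2, setting $x_3=x_7=0$ turns $P^{(0)}$ into $Q^{(0)}$. By induction, turn every $P^{(\Delta-1)}_{i,j}$ into a copy of $Q^{(\Delta-1)}$. Then use~\eqref{eq:collapse} to turn each copy with $j=2$ into a monomial, and set all but one of its variables to $1$.
\end{proof}

\subsection{Restrictions}

For every non-root node $v$, toss a fair coin and choose a uniformly random \emph{mark} $\xi_v\in X_v$. All these choices are independent. The root is \emph{open}. A child of an open node is \emph{open} if its coin shows heads, and \emph{closed} if it shows tails. Proper descendants of closed nodes are neither open nor closed. Thus the sets $X_v$, for $v$ a closed node or an open leaf, partition the $x$-variables.

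The random restriction $\rho$ is defined as follows.
\begin{itemize}
\item For each closed node $v$, send $\xi_v$ to $y_{\xi_v}$ and send $w_v$ to $z_{w_v}$.
\item For each open leaf $v$, send every $x\in X_v$ to $y_x+z_x$.
\item Send all other $x$-variables to $1$, and all other variables $w_u$ to $0$.
\end{itemize}

\subsection{Properties of $\rho$}

\begin{lemma}\label{lem:full}
For every outcome of the coins and marks, $\relrk_V(Q^{(\Delta)})=1$.
\end{lemma}

\begin{proof}
If $v$ is closed, then $Q_v+w_v$ becomes $y_{\xi_v}+z_{w_v}$ by~\eqref{eq:collapse}. If a non-root node $v$ is open, then $w_v$ becomes $0$. Unwinding the definition from the root gives
\[
Q^{(\Delta)}|_\rho=\prod_{v\text{ closed}}(y_{\xi_v}+z_{w_v})\ \prod_{v\text{ open leaf}}\ \prod_{x\in X_v}(y_x+z_x).
\]
Every variable of $Y_V\cup Z_V$ occurs here exactly once. Hence $M_V(Q^{(\Delta)})$ is a permutation matrix of order $2^{|Y_V|}=2^{|Z_V|}$.
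\end{proof}

\section{The Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $m\ge2$ and $\Delta\ge1$. Every multilinear circuit of product-depth at most $\Delta$ that computes $Q^{(\Delta)}$ or $P^{(\Delta)}$ has size at least $\frac13\exp\bigl(m/(3000\Delta)\bigr)$.
\end{theorem}

In the range $\Delta=m^{o(1)}$ considered in~\cite{CELS}, this is $\exp(m^{1-o(1)})$. The bound proved there is $\exp(m^{\Omega(1)})$.

\begin{corollary}\label{cor:pdepth}
Let $1\le\Delta=o(\log n/\log\log n)$ and let $n$ be large. Some explicit polynomial in at most $n$ variables has a multilinear formula of size at most $n$ and product-depth $\Delta+1$, but requires multilinear circuits of size $\exp(\Omega(n^{1/\Delta}/\Delta))=\exp(n^{(1-o(1))/\Delta})$ at product-depth $\Delta$.
\end{corollary}

\begin{proof}
The hypothesis on $\Delta$ gives $n^{1/\Delta}=(\log n)^{\omega(1)}$, and hence $\Delta=(n^{1/\Delta})^{o(1)}$. Take $Q^{(\Delta)}$ with $m=\lfloor(n/10)^{1/\Delta}\rfloor\ge n^{1/\Delta}/20$, and apply Proposition~\ref{prop:poly} and Theorem~\ref{thm:main}.
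\end{proof}

This proves Theorem~\ref{thm:intro}. To make the polynomial depend on all $n$ variables, feed the unused ones into the top product gate. Setting them to $1$ gives back $Q^{(\Delta)}$.

\begin{corollary}\label{cor:depth}
Let $1\le D=o(\log n/\log\log n)$ and let $n$ be large. Some explicit polynomial in at most $n$ variables has a multilinear formula of size at most $n$ and depth $D+1$, but no multilinear circuit of depth $D$ and size less than $\exp(n^{\Omega(1/D)})$.
\end{corollary}

\begin{proof}
For $D=1$ take $x_1x_2+x_3$, which has no circuit of depth $1$. Otherwise let $\Delta=\lfloor D/2\rfloor$ and choose $m$ as above. Take $Q^{(\Delta)}$ if $D$ is even, and $Q^{(\Delta)}+w$ with a new variable $w$ if $D$ is odd. The upper bound follows from Proposition~\ref{prop:poly}.

Consider a multilinear circuit of depth at most $D$ for this polynomial. Whenever a product gate feeds another, wire its children directly into the second gate. This increases neither size nor depth, and afterwards no two product gates are adjacent. If $D=2\Delta$, the product-depth is now at most $\Delta$.

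If $D=2\Delta+1$, note that $Q^{(\Delta)}+w$ is irreducible. So if the output gate is a product, all but one of its children compute constants, and it can be replaced by a sum gate. The product-depth is then again at most $\Delta$, and we set $w=0$. In both cases Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
Expanding each level-$1$ polynomial $Q_v$ into its $2^m$ monomials gives a multilinear formula for $Q^{(\Delta)}$ of product-depth $\Delta$ and size $O(2^mm^\Delta)$. So the exponent $(1-o(1))/\Delta$ in Corollary~\ref{cor:pdepth} is the right one for this polynomial.
\end{remark}

We now state the inductive form of Theorem~\ref{thm:main}. Put $\eta=e^{-m/3000}$. Call an $x$-variable \emph{alive at level $d$} if it lies in $X_v$ for an open node $v$ at level $d$. This depends only on the coins at levels $d$ and above.

\begin{theorem}\label{thm:tech}
Let $1\le d\le\Delta$, and fix the coins at levels $d$ and above. Let $U\subseteq V$ contain at least $m^d$ variables that are alive at level $d$. If $f\in\F[U]$ has a multilinear circuit of size at most $s$ and product-depth at most $d$, then
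\[
\E[\relrk_U(f)]\le(3s)^d\,\eta ,
\]
where the expectation is over the remaining coins and all the marks.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By item 2 of Proposition~\ref{prop:poly}, it suffices to consider a circuit of size $s$ for $Q^{(\Delta)}$. The root is open, so all $4m^\Delta$ of the $x$-variables are alive at level $\Delta$. Lemma~\ref{lem:full} and Theorem~\ref{thm:tech}, with $d=\Delta$ and $U=V$, give $1\le(3s)^\Delta e^{-m/3000}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:proof}

We use induction on $d$, treating $d=1$ together with the inductive step. By Lemma~\ref{lem:decomp} and item 2 of Proposition~\ref{prop:rank}, it is enough to prove
\begin{equation}\label{eq:goal}
\E[\relrk_U(g)]\le 3\,(3s)^{d-1}\eta
\end{equation}
for each product $g=g_1\cdots g_t$ given by that lemma. Let $U=U_1\sqcup\dots\sqcup U_t$ be its partition. Recall that $\relrk_U(g)=\prod_i\relrk_{U_i}(g_i)$, and that each factor on the right is at most $1$.

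Let $N$ be the set of children of the open nodes at level $d$. Each $v\in N$ is open or closed with probability $1/2$, independently of the others. Define
\[
p_{i,v}=\frac{|U_i\cap X_v|}{4m^{d-1}},\qquad
\mu_i=\sum_{v\in N}p_{i,v},\qquad
a_i=\sum_{v\in N\text{ open}}p_{i,v},\qquad
b_i=\sum_{v\in N\text{ closed}}p_{i,v}.
\]
Then $\sum_ip_{i,v}\le1$ for each $v\in N$, and the hypothesis on $U$ says that $\sum_i\mu_i\ge m/4$. The set $U_i$ contains exactly $4m^{d-1}a_i$ variables that are alive at level $d-1$.

Call $i$ \emph{heavy} if $\mu_i>3/4$ and \emph{light} otherwise. Choose $I$ to be either the set of all heavy indices or the set of all light indices, so that
\[
\mu:=\sum_{i\in I}\mu_i\ge m/8 .
\]
Neither $I$ nor $\mu$ is random. Let $A=\sum_{i\in I}a_i$ and $B=\sum_{i\in I}b_i$. Each of these has mean $\mu/2$ and is a sum of independent $[0,1]$-valued variables, one for each $v\in N$. By Proposition~\ref{prop:chernoff} with $\sigma=\mu/2$,
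\begin{equation}\label{eq:AB}
\Pr[A<5\mu/12]=\Pr[B<5\mu/12]\le e^{-\mu/288}\le\eta .
\end{equation}

\subsection{Case 1: $I$ is the set of heavy indices}

Fix any outcome of the coins at level $d-1$ for which $A\ge5\mu/12$. Since $|I|\le4\mu/3$,
\begin{equation}\label{eq:surplus}
\sum_{i\in I}(4a_i-1)\ \ge\ \frac{5\mu}{3}-\frac{4\mu}{3}\ \ge\ \frac m{24}.
\end{equation}

If $d=1$, then $g_i$ has degree at most $1$, and $4a_i$ variables $x\in U_i$ are sent to $y_x+z_x$. By item 4 of Proposition~\ref{prop:rank} and~\eqref{eq:surplus},
\[
\relrk_U(g)\le\prod_{i\in I}2^{1-4a_i}\le2^{-m/24}\le\eta .
\]

If $d\ge2$, then~\eqref{eq:surplus} gives an index $i$ with $4a_i\ge1$. So $U_i$ contains at least $m^{d-1}$ variables that are alive at level $d-1$. We have fixed exactly the coins at levels $d-1$ and above, so the induction hypothesis applies to $g_i$ and $U_i$. It bounds the conditional expectation of $\relrk_{U_i}(g_i)$, and hence that of $\relrk_U(g)$, by $(3s)^{d-1}\eta$.

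For every $d\geq 1$, adding the exceptional probability from~\eqref{eq:AB} gives $\E[\relrk_U(g)]\le(3s)^{d-1}\eta+\eta$. This implies~\eqref{eq:goal}.

\subsection{Case 2: $I$ is the set of light indices}

Fix any outcome of all the coins for which $B\ge5\mu/12$. In particular $B\ge m/20$. Also fix all marks except those of the closed nodes in $N$. The remaining marks are still independent and uniform.

Let $k_i$ be the number of remaining marks that fall in $U_i$, so that $\E k_i=b_i$. Each such mark adds one variable to $Y_{U_i}$, and none of them affects $Z_{U_i}$. Therefore
\[
|Y_{U_i}|-|Z_{U_i}|=e_i+k_i
\]
for a fixed integer $e_i$. For $i\in I$, define
\[
T_i=\begin{cases}k_i&\text{if }e_i\ge0,\\ 1-k_i&\text{if }e_i\le-1,\end{cases}
\qquad\qquad T=\sum_{i\in I}T_i .
\]
In both cases $|e_i+k_i|\ge T_i$. So item 1 of Proposition~\ref{prop:rank} gives
\[
\relrk_U(g)\le2^{-T/2}.
\]

Every $i\in I$ has $b_i\le\mu_i\le3/4$, so $\E T_i\ge\min\{b_i,1-b_i\}\ge b_i/3$. Hence $\E T\ge B/3$.

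Moreover, $T$ is a constant plus $\sum_vW_v$, summed over the closed nodes $v\in N$. Here $W_v=\pm1$ if $\xi_v\in U_i$ for some $i\in I$, with the plus sign exactly when $e_i\ge0$, and $W_v=0$ otherwise. The $W_v$ are independent and $\sum_v\E|W_v|=B$. By Proposition~\ref{prop:chernoff},
\[
\Pr[T<B/6]\le e^{-B/144}\le e^{-m/2880}\le\eta .
\]
When $T\ge B/6$, we have $\relrk_U(g)\le2^{-m/240}\le\eta$. So the conditional expectation of $\relrk_U(g)$ is at most $2\eta$.

Adding the exceptional probability from~\eqref{eq:AB} gives $\E[\relrk_U(g)]\le3\eta$. This implies~\eqref{eq:goal} and completes the proof of Theorem~\ref{thm:tech}. \qed

\end{document}
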